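\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}
\addtocounter{section}{-1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
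\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\pf}{\noindent{\sc Proof}\ }
\newcommand{\QED}{Q.E.D.\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Kronecker Poisson pencils of arbitrary algebraic Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives criteria for the Poisson pencil of an algebraic Nijenhuis operator to be Kronecker, with no assumption on the operator. A Nijenhuis operator $N$ on a complex Lie algebra $\g$ produces a pencil of Lie brackets $[,]_N-\la[,]$, and hence a pencil of Lie--Poisson structures on $\g^*$. The pencil is Kronecker if all its nonzero members have the same rank at a generic point. In that case their Casimir functions form a complete involutive set \cite{bols}.

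Panasyuk \cite[Theorem 2.5]{pan} found a criterion of kroneckerity in terms of the coisotropy representations of the subalgebras $\im(N-\la)$, $\la\in\Sp N$. He assumed that $N$ is diagonalizable and that the singular set of $\g^*$ satisfies a certain condition. When $\g$ is reductive and these subalgebras are algebraic, his criterion says that they are spherical. This follows from an index formula due to Panyushev, Yakimova and Timashev \cite[Theorem 2.1, Remark 2.3]{py}. Lompert and Panasyuk \cite{lp} extended the criterion to homogeneous spaces, again for diagonalizable operators. Beyond this we know only of results on particular families, such as the Sokolov--Odesskii operators \cite{kon} and the square-zero operators $(\ad x)^2$ \cite{py26}. The non-diagonalizable case is rich. For instance, the method of argument translation along $a\in\mathfrak s^*$ comes from the nilpotent operator $x\mapsto a(x)z$ on $\mathfrak s\oplus\C z$.

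Our first result (Theorem \ref{general}) removes both assumptions, for every Lie algebra. The coisotropy representation is replaced by an action on $(\ker(N-\la))^*$, and the index of the stabilizer is twisted by a 2-cocycle. The condition on the singular set becomes an algebraic condition, which is also necessary. The proof is elementary. It rests on a Ra\"{\i}s type formula \cite{rais}, whose version for a Lie algebra with an ideal is known \cite{pan08}.

The main result (Theorem \ref{main}) determines what replaces sphericity when $\g$ is reductive. To each eigenvalue we attach a group $L$ acting on a space of jets of the flag variety, and to each character $\tau$ of the Borel subalgebra of jets we attach an $L$-stable subset $S_\tau$. The pencil is Kronecker if and only if, for each eigenvalue, some nonempty $S_\tau$ consists of finitely many orbits. More precisely, the least modality of the sets $S_\tau$ gives the size of the Jordan part of the pencil. We thus obtain the exact number of independent integrals, whether or not the pencil is Kronecker. For semisimple $\g$ the theorem holds for every Lie bracket compatible with the given one (Theorem \ref{all}). For such $\g$ this covers both extensions proposed in the introduction of \cite{pan}: weak Nijenhuis operators, and pencils induced on a subalgebra.

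The proof consists in computing the fibre dimensions of the map given by the basic invariants on a space of jets. Kostant's identity \cite{kost} expresses the generic fibre dimension through the Jordan part; it was applied to contractions by Yakimova \cite{yak}. The fibres over points of a Cartan subalgebra are computed by choosing a Borel subalgebra containing the given jet. This step adapts the change of variables argument of Denef and Loeser \cite{dl}. Related ideas occur in Ginzburg's study of the global nilpotent cone \cite{gin} and in the work of Goresky, Kottwitz and MacPherson on root valuation strata \cite{gkm}.

One might hope for a simpler answer, and two examples rule out the natural candidates. Read literally for a non-diagonalizable operator, the condition of \cite{pan} is neither sufficient (Section \ref{s.matrix}) nor necessary (Section \ref{s.rank}); the same holds for sphericity of the subalgebras $\im(N-\la)$. The second example also shows that our criterion needs both nonzero characters $\tau$ and jets in a root of the spectral parameter. We do not determine the sizes of the individual Kronecker blocks, and we find those of the Jordan blocks only in the situation of Corollary \ref{coro}.

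\section{Nijenhuis operators and orders in current algebras}

All Lie algebras are complex; a real pencil should first be complexified. We put $n=\dim\g$, $r=\ind\g$ and $\nu=(n-r)/2$.

\begin{defi}
For a linear operator $N$ on $\g$ put $[x,y]_N:=[Nx,y]+[x,Ny]-N[x,y]$. The operator is called Nijenhuis if $N[x,y]_N=[Nx,Ny]$ for all $x,y\in\g$.
\end{defi}

By \cite{mks}, polynomials in a Nijenhuis operator are Nijenhuis, and all the operations $[,]^\la:=[,]_N-\la[,]=[,]_{N-\la}$ are Lie brackets. In particular,
\begin{equation}\label{e.hom}
(N-\la)[x,y]^\la=[(N-\la)x,(N-\la)y].
\end{equation}

\begin{defi}
An order is a Lie subalgebra and $\C[[t]]$-submodule $\fL\subset\g[[t]]$ that contains $t^m\g[[t]]$ for some $m\ge1$. Let $\fL^*$ be the dual module. For $\gamma\in\fL^*$ write the form $\gamma([\cdot,\cdot])$ in a basis of $\fL$ and take the Pfaffians of its principal $2\nu\times2\nu$ submatrices. They are polynomials in the coordinates of $\gamma$ with coefficients in $\C[[t]]$. The defect $\delta(\fL)$ is the exponent of the largest power of $t$ dividing all these polynomials.
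\end{defi}

The Pfaffians are, up to a constant, the coordinates of the $\nu$-th exterior power of the form, so the defect does not depend on the basis. It is the least order of vanishing of these Pfaffians at any $\gamma$ whose class in $\fL^*/t\fL^*$ is generic. The base change $t=s^e$ multiplies it by $e$.

\begin{exa}\label{ex.order}
Let $\la\in\Sp N$ and let $m$ be the size of the largest Jordan block of $N$ with eigenvalue $\la$. Then $t^m(N-\la-t)^{-1}$ is regular at $t=0$. So by (\ref{e.hom})
$$
\fL_\la:=(N-\la-t)\g[[t]]
$$
is an order containing $t^m\g[[t]]$, and it is isomorphic to $(\g[[t]],[,]^{\la+t})$.
\end{exa}

For semisimple Lie algebras, orders exist even when there is no Nijenhuis operator.

\begin{propo}\label{p.order}
Let $\g$ be semisimple and let $[,]^\la=[,]'-\la[,]$ be a pencil of Lie brackets on $\g$. Then all but finitely many $[,]^\la$ are isomorphic to $[,]$. For each $\la$ there is $q\ge1$ such that $(\g[[t]],[,]^{\la+t^q})$ is isomorphic over $\C[[t]]$ to an order $\fL_\la\subset\g[[t]]$.
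\end{propo}

\pf The $GL(\g)$-orbit of a semisimple bracket is Zariski open in the variety of Lie brackets \cite{nr}. This gives the first claim. It also shows that, for some $q$, the bracket $[,]^{\la+t^q}$ is isomorphic to $[,]$ over $\C((t))$. Let $x=(x_1,\ldots,x_n)\in\g((t))^n$ be the image of a basis of $\g$ under such an isomorphism. The $\C[[t]]$-span $\fL$ of the $x_i$ is a Lie algebra, and it remains to conjugate it into $\g[[t]]$.

Since the $x_i$ form a basis, $x$ is a stable point for the adjoint group. We use semistable reduction \cite[Lemma 5.3]{mum}: after a finite extension of $\C((t))$, a stable point of a projective representation has a translate with semistable specialization. So after enlarging $q$ and conjugating we have $x=t^{-a}y$, where $y\in\g[[t]]^n$ and $y(0)$ is not in the null cone of $\g^n$. Suppose $a>0$. Then every Lie polynomial in the $y_i$ lies in $t\fL$, so the characteristic polynomial of its adjoint operator is $T^n$ modulo $t$. Hence the $y_i(0)$ generate a subalgebra of nilpotent elements, which lies in the nilradical of a Borel subalgebra. This puts $y(0)$ in the null cone, a contradiction. So $a\le0$. \QED

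\section{Preliminaries on Poisson pencils and statement of the results}

Consider a pencil as in Example \ref{ex.order} or Proposition \ref{p.order}. For $\xi\in\g^*$ put $\theta_\xi=\xi([\cdot,\cdot])$ and $\theta^\la_\xi=\xi([\cdot,\cdot]^\la)$. These forms have rank at most $2\nu$.

\begin{defi}
The pencil is Kronecker if, for $\xi$ in an open dense subset of $\g^*$, the forms $\theta_\xi$ and $\theta_\xi^\la$, $\la\in\C$, all have rank $2\nu$.
\end{defi}

Let $\Pi\in\C[\la,\xi]$ be the greatest common divisor of the coordinates of $\wedge^\nu\theta^\la_\xi$. For $\mu\in\C$ let $\delta_\mu$ be the multiplicity of the factor $\la-\mu$ in $\Pi$. The common zeros of the cofactors have codimension at least two in $\C\times\g^*$. Hence for generic $\xi$ the rank of $\theta^\la_\xi$ drops exactly at the roots of $\Pi(\cdot,\xi)$, and the pencil is Kronecker if and only if $\Pi$ does not depend on $\la$. Also $\delta_\la=0$ if and only if $\ind(\g,[,]^\la)=r$. By the definitions,
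\begin{equation}\label{e.defect}
\delta(\fL_\la)=\delta_\la\ \mbox{ in Example \ref{ex.order}},\qquad
\delta(\fL_\la)=q\delta_\la\ \mbox{ in Proposition \ref{p.order}}.
\end{equation}

We recall what the Jordan--Kronecker theorem gives at a generic $\xi$ (see \cite{bz}). The pair $\theta_\xi,\theta^0_\xi$ is a sum of $r$ Kronecker blocks and some Jordan blocks. A Jordan block of size $2i$ with eigenvalue $\mu$ adds $2$ to the corank of $\theta^\mu_\xi$ and $i$ to the multiplicity of the root $\mu$ of $\Pi(\cdot,\xi)$. So the Jordan part with a fixed eigenvalue $\mu$ has dimension $2\delta_\mu$. The kernels of any infinite family of forms $\theta^\la_\xi$ of rank $2\nu$ span a space of dimension
\begin{equation}\label{e.core}
\tfrac12(n+r)-\deg_\la\Pi.
\end{equation}

We now introduce the data for the first theorem. Let $p\in S(\g)$ be the fundamental semi-invariant of $\g$, i.e.\ the greatest common divisor of the coordinates of $\wedge^\nu\theta_\xi$. It is constant if the singular set of $\g^*$ has codimension at least two. Fix $\la\in\Sp N$ and put $M=N-\la$, $\fk=\ker M$. By (\ref{e.hom}), $\fk$ is an ideal of $(\g,[,]^\la)$. For $c\in\fk^*$ put
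$$
\g^c:=\{x\in\g\mid c([Mx,y]-M[x,y])=0\ \ \forall y\in\fk\},\qquad
\codim c:=\dim\fk-\dim\g/\g^c .
$$
These are the stabilizer of $c$ in $(\g,[,]^\la)$ and the codimension of its orbit. An extension $\xi\in\g^*$ of $c$ defines a 2-cocycle on the subalgebra $M\g^c\subset\g$ by
$$
\omega_\xi(Mx,My):=\xi([x,y]^\la),\qquad x,y\in\g^c.
$$
It is well defined by the definition of $\g^c$. Replacing $\xi$ by $\xi+M^*\zeta$ adds the coboundary $\zeta([\cdot,\cdot])$, so the $\omega_\xi$ fill one cohomology class. Let $\ind c$ be the least corank of a cocycle in this class.

\begin{theo}\label{general}
Let $N$ be any Nijenhuis operator on any Lie algebra $\g$. Its pencil is Kronecker if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] For each $k\ge1$, $p$ is an eigenvector of the derivation of $S(\g)$ that extends $N^k$.
\item[(ii)] For each $\la\in\Sp N$ there is $c\in(\ker(N-\la))^*$ with $\ind c+\codim c=\ind\g$.
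\end{enumerate}
\end{theo}

\begin{rema}
Suppose $\g=\fk\oplus\im M$. Then $\fk\simeq\g/\im M$, and $M\g^c$ is the stabilizer of $c$ in the coisotropy representation. The extension of $c$ that vanishes on $\im M$ has $\omega_\xi=0$, so $\ind c$ is the usual index of this stabilizer. Thus for diagonalizable $N$ condition (ii) is the condition of \cite[Theorem 2.5]{pan}.
\end{rema}

Now let $\g$ be reductive, with adjoint group $G$, Borel subalgebra $\fb_0=\ft\oplus\fn_0$, Weyl group $W$ and flag variety $\B$. Then $r=\dim\ft$ and $\nu=\dim\B$. For a commutative $\C$-algebra $A$ we write $\g_A=\g\otimes A$ and $\ft_A=\ft\otimes A$. If $A=\C[s]/(s^j)$, then $\B(A)$ is the space of jets of $\B$, a smooth variety of dimension $j\nu$. Its points are the $G(A)$-conjugates $\fb\subset\g_A$ of $\fb_0\otimes A$. Each has a canonical projection $\pi_\fb:\fb\to\fb/[\fb,\fb]=\ft_A$.

\begin{defi}\label{d.S}
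Let $\fL\supset t^m\g[[t]]$ be an order and let $e\ge1$. Put $t=s^e$ and $R=\C[s]/(s^{em})$. Let $\fl\subset\g_R$ be the $R$-span of the image of $\fL$, and let $L\subset G(R)$ be the group generated by $\exp\ad\fl$. For a $\C$-linear functional $\tau$ on $\ft_R$ put
$$
S_\tau:=\{\fb\in\B(R)\mid \tau(\pi_\fb(\fl\cap\fb))=0\}.
$$
Let $S_{\tau,d}$ be the set of $\fb\in S_\tau$ with $\dim\fl/(\fl\cap\fb)=d$. The modality of a nonempty $S_\tau$ is
$$
\md S_\tau:=\max\{\dim S_{\tau,d}-d\mid S_{\tau,d}\ne\emptyset\}.
$$
\end{defi}

For the order of Example \ref{ex.order} we have simply $\fl=(N-\la-s^e)\g_R$. Note that $S_0=\B(R)$.

Each $S_{\tau,d}$ is a locally closed $L$-stable subvariety in which all orbits have dimension $d$. If its dimension is $d$, then its singular locus is $L$-stable of smaller dimension, hence empty, and the orbits are its connected components. Therefore $\md S_\tau=0$ if and only if $S_\tau$ consists of finitely many $L$-orbits. We do not assume that $L$ is algebraic.

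\begin{theo}\label{main}
Let $N$ be any Nijenhuis operator on a reductive Lie algebra $\g$. For $\la\in\Sp N$ and $e\ge1$ form the sets $S_\tau$ from the order $\fL_\la$.
\begin{enumerate}
\item[(a)] Every nonempty $S_\tau$ satisfies $e\delta_\la\le\md S_\tau$. If $e$ is divisible by the order of every element of $W$, then
$$
e\delta_\la=\min\{\md S_\tau\mid S_\tau\ne\emptyset\}.
$$
\item[(b)] The involutive algebra generated by the polynomial Casimir functions of the brackets $[,]^\la$, $\la\notin\Sp N$, has transcendence degree
$$
\tfrac12(\dim\g+\ind\g)-\sum_{\la\in\Sp N}\delta_\la .
$$
\item[(c)] The pencil is Kronecker if and only if for each $\la\in\Sp N$ there are $e$ and $\tau$ such that $S_\tau$ is nonempty and consists of finitely many $L$-orbits.
\end{enumerate}
\end{theo}

The complexity $c(\h)$ of a subalgebra $\h\subset\g$ is the least codimension of $\h+\fb$ in $\g$, $\fb\in\B$. The subalgebra is spherical if $c(\h)=0$.

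\begin{coro}\label{coro}
Let $\g$ be reductive, let $\la$ and $m$ be as in Example \ref{ex.order}, and put $\check\g_\la=\im(N-\la)^m$. Then $\delta_\la\le c(\check\g_\la)$. In particular, the pencil is Kronecker if all $\check\g_\la$ are spherical. If $m=1$ and $\check\g_\la$ is algebraic, then the generic Jordan part with eigenvalue $\la$ consists of exactly $c(\check\g_\la)$ blocks of size $2$.
\end{coro}

\begin{theo}\label{all}
Let $\g$ be semisimple and let $[,]'$ be any Lie bracket compatible with $[,]$. Then Theorem \ref{main} holds for the pencil $[,]'-\la[,]$, with the following changes. The set $\Sp N$ is replaced by the finite set of $\la$ for which $[,]^\la$ is not isomorphic to $[,]$, the order $\fL_\la$ is that of Proposition \ref{p.order}, and $e\delta_\la$ in (a) is replaced by $qe\delta_\la$.
\end{theo}

\section{Proof of the criterion for an arbitrary Lie algebra}

\noindent{\sc Proof of Theorem \ref{general}}\ For $\la\notin\Sp N$, formula (\ref{e.hom}) says that $\theta^\la_\xi$ is the pull-back of $\theta_\gamma$ by $N-\la$, where $\gamma=(N^*-\la)^{-1}\xi$. The substitution $\xi\mapsto\gamma$ is an automorphism of the factorial ring $\C[\la,\xi,\det(N-\la)^{-1}]$. So $\Pi$ and $p(\gamma)$ differ by a unit of this ring, that is, by a constant times integer powers of the factors $\la-\mu$, $\mu\in\Sp N$. Consequently the pencil is Kronecker if and only if $\delta_\mu=0$ for all $\mu\in\Sp N$ and
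\begin{equation}\label{e.split}
p((N^*-\la)^{-1}\xi)=\varphi(\la)p_1(\xi)
\end{equation}
for a rational function $\varphi$ and a polynomial $p_1$. (Such a $\varphi$ has no zeros or poles in $\C\setminus\Sp N$.)

We show that (\ref{e.split}) is equivalent to (i). Since $p$ is homogeneous, letting $\la\to\infty$ in (\ref{e.split}) shows that $p_1$ is proportional to $p$. So (\ref{e.split}) means that the line $\C p$ is stable under all invertible operators $N-\la$. Together with the scalars, these generate the group of units of the algebra $\C[N]$. This group is connected and its Lie algebra is $\C[N]$. Hence it preserves $\C p$ if and only if (i) holds.

It remains to show that $\delta_\la=0$ is equivalent to the condition in (ii). Take $\xi\in\g^*$ and put $c=\xi|_\fk$. Let $K$ be the kernel of $\theta_\xi^\la$. The space $\g^c$ is the skew-orthogonal complement of $\fk$ with respect to this form, so
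$$
\dim\g^c=n-\dim\fk+\dim(\fk\cap K),\qquad\mbox{i.e.}\quad \codim c=\dim(\fk\cap K).
$$
The skew-orthogonal complement of $\g^c$ is $\fk+K$, and $K\subset\g^c$. Hence the kernel of the restriction of $\theta_\xi^\la$ to $\g^c$ is $(\fk\cap\g^c)+K$, and the kernel of $\omega_\xi$ is $MK\simeq K/(\fk\cap K)$. Thus $\dim K=\codim c+\dim\ker\omega_\xi$. Minimizing over $\xi$ we get
$$
\ind(\g,[,]^\la)=\min_{c\in\fk^*}(\ind c+\codim c).
$$
The left-hand side is at least $r$, with equality exactly when $\delta_\la=0$. \QED

\section{Proof of the main result}

Let $\g$ be reductive. We fix an order $\fL\supset t^m\g[[t]]$ and an integer $e\ge1$, and keep the notation of Definition \ref{d.S}. The essential point is the following statement.

\begin{propo}\label{key}
Every nonempty $S_\tau$ satisfies $e\delta(\fL)\le\md S_\tau$. If $e$ is divisible by the order of every element of $W$, then equality holds for some $\tau$.
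\end{propo}

Put $k=em$, $O=\C[[s]]$ and $O_j=O/(s^j)$, so that $R=O_k$. Identify $\g^*$ with $\g$ by a nondegenerate invariant symmetric form $(\,,)$. For $x,y\in\g_R$ let $\langle x,y\rangle$ be the coefficient of $s^{k-1}$ in $(x,y)$. This is a nondegenerate $\C$-bilinear invariant form on $\g_R$.

Let $\fL_O\subset\g_O$ be the $O$-span of $\fL$, regard its dual $\fL_O^*$ as a submodule of $\g((s))$, and put $\Lambda=s^k\fL_O^*$. Then
$$
s^k\g_O\subset\Lambda\subset\g_O,\qquad \Lambda/s^k\g_O=\fl^\perp,
$$
where $\fl^\perp$ is taken with respect to $\langle\,,\rangle$. Put $\ell=\dim\fl^\perp=\dim\g_O/\fL_O$. For $j>k$ the vector space $\Lambda_j:=\Lambda/s^j\g_O$ has dimension $\ell+n(j-k)$. Since $s^j\g_O\subset s\Lambda$, a Zariski open condition on $\Lambda/s\Lambda$ is also one on $\Lambda_j$.

Let $\chi=(F_1,\ldots,F_r):\g\to\C^r$ be given by homogeneous basic invariants; recall that $\sum\deg F_i=\nu+r$. It induces morphisms of complex affine spaces
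$$
\chi_j:\Lambda_j\to O_j^r .
$$
We shall compare their generic fibres with their fibres over points coming from $\ft_O$.

\begin{lemm}\label{l.generic}
For large $j$ the generic fibre of $\chi_j$, regarded as a map onto its image, has dimension $\nu(2j-k)+e\delta(\fL)$.
\end{lemm}

\pf Let $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ be dual bases of $\g$, and let $I\subset\{1,\ldots,n\}$ have $2\nu$ elements. Kostant's identity reads
\begin{equation}\label{e.kostant}
\Pf\big((\gamma,[x_a,x_b])\big)_{a,b\in I}=\pm C\,\det(x_1,\ldots,x_n)\,
\det\big(d_\gamma F_i(y_a)\big)_{i\le r,\ a\notin I},
\end{equation}
where the constant $C\ne0$ depends only on $\chi$ and the volume form. Indeed, at a regular $\gamma$ the $d_\gamma F_i$ form a basis of the kernel of $\theta_\gamma$ \cite{kost}. So the two sides, without $C$, are the coordinates of proportional nonzero multivectors. The singular set has codimension at least two, so their ratio is constant.

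The identity remains true over $\C((s))$. Apply it to a basis $x_a$ of $\fL_O$, for which $\ord\det(x_1,\ldots,x_n)=\ell$, and to $\gamma\in\fL_O^*$ with generic class modulo $s\fL_O^*$. The least order of the left-hand sides is $e\delta(\fL)$. Put $x=s^k\gamma$. The elements $s^ky_a$ form a basis of $\Lambda$, and $d_xF_i(s^ky_a)=s^{k\deg F_i}d_\gamma F_i(y_a)$. So the submodule $d_x\chi(\Lambda)\subset O^r$ has codimension
$$
J=e\delta(\fL)-\ell+k(\nu+r).
$$
It therefore contains $s^JO^r$, and for $j>\max(J,k)$ the differential of $\chi_j$ has generic rank $jr-J$. The generic fibre has dimension $\ell+n(j-k)-jr+J$. Substituting $n=2\nu+r$ gives the result. \QED

For $\eta\in\ft_O$ put $w(\eta)=\sum_{\alpha>0}\ord\alpha(\eta)$, the sum being taken over the positive roots.

\begin{lemm}\label{l.special}
Let $w=w(\eta)<\infty$ and $j>2w+k$. Put $\tau=\langle\eta,\cdot\rangle$ and $Y=\chi_j^{-1}(\chi(\eta))$. Then $Y$ is nonempty if and only if $S_\tau$ is nonempty, and in this case
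$$
\dim Y=\nu(2j-k)+\md S_\tau .
$$
\end{lemm}

\pf We shall use twice the following consequence of the Smith normal form.
\begin{itemize}
\item[($*$)] If a square matrix over $O$ has determinant of order $w$, then its kernel modulo $s^j$ has complex dimension $w$ and consists of multiples of $s^{j-w}$.
\end{itemize}
Note also that products of two multiples of $s^{j-w}$ vanish in $O_j$. Moreover $w(\eta')=w$ whenever $\eta'\equiv\eta\pmod{s^{j-w}}$.

\emph{Step 1.} Consider the variety
$$
Z=\{(\fb,x)\mid\fb\in\B(R),\ x\in\fb\cap\fl^\perp,\ \pi_\fb(x)\equiv\eta \pmod{s^k}\}.
$$
We have $[\fb,\fb]^\perp=\fb$. So for fixed $\fb$ the conditions say that $\langle x,\cdot\rangle$ vanishes on $\fl$ and restricts to $\tau\circ\pi_\fb$ on $\fb$. Such $x$ exist if and only if $\fb\in S_\tau$. For $\fb\in S_{\tau,d}$ they form an affine space of dimension $\dim\g_R/(\fl+\fb)=k\nu-d$. Hence $Z$ is nonempty exactly when $S_\tau$ is, and then
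\begin{equation}\label{e.Z}
\dim Z=k\nu+\md S_\tau .
\end{equation}

\emph{Step 2.} Let $H$ be the set of $\eta'\in\ft_{O_j}$ such that $\eta'\equiv\eta\pmod{s^{j-w}}$ and $\chi(\eta')=\chi(\eta)$ in $O_j^r$. The Jacobian of $\chi|_\ft$ is a nonzero multiple of $\prod_{\alpha>0}\alpha$. By Taylor's formula and ($*$), $H$ is an affine space of dimension $w$. Put
$$
\widetilde Y=\{(\fb,x)\mid\fb\in\B(O_j),\ x\in\fb\cap\Lambda_j,\ \pi_\fb(x)\in H\}.
$$
Since $j-w\ge k$, reduction modulo $s^k$ maps $\widetilde Y$ to $Z$. Membership in $\Lambda_j$ depends only on this reduction. To lift a point of $Z$ one therefore chooses freely a lift of $\fb$, an element of $H$, and a lift of the component of $x$ in $[\fb,\fb]$. So $\widetilde Y\to Z$ is surjective, and all its fibres have dimension $2\nu(j-k)+w$.

\emph{Step 3.} Since $\chi(x)=\chi(\pi_\fb(x))$ for $x\in\fb$, forgetting $\fb$ gives a map $\widetilde Y\to Y$. We show that it is surjective. Lift a point of $Y$ to $x\in\Lambda$. Then $\chi(x)\equiv\chi(\eta)\pmod{s^j}$ and $j>2w$. By Hensel's lemma there is $\eta'\in\ft_O$ with $\eta'\equiv\eta\pmod{s^{j-w}}$ and $\chi(\eta')=\chi(x)$. In particular $x$ is regular semisimple over $\C((s))$. Over the regular semisimple set, the variety of pairs $(\fb,x)$ with $x\in\fb$ is isomorphic to $\g\times_{\C^r}\ft$ by the map $(\fb,x)\mapsto(x,\pi_\fb(x))$. So there is a Borel subalgebra $\fb$ defined over $\C((s))$ with $x\in\fb$ and $\pi_\fb(x)=\eta'$. As $\B$ is projective, $\fb$ extends to a point of $\B(O)$. Reducing modulo $s^j$ we obtain the required point of $\widetilde Y$.

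\emph{Step 4.} We show that all fibres of $\widetilde Y\to Y$ have dimension $w$. Let $(\fb,x)\in\widetilde Y$. The fibre through this point does not involve $\Lambda$, so we may conjugate and assume $\fb=\fb_0\otimes O_j$. Lift $x$ to $\fb_0\otimes O$. The operator $\ad x$ on $(\g/\fb_0)\otimes O$ is triangular, with determinant of order $w$. Let $\fn_0^-$ be the nilradical of the opposite Borel subalgebra. By ($*$), the space
$$
E=\{u\in\fn_0^-\otimes O_j\mid[u,x]\in\fb\}
$$
has dimension $w$ and consists of multiples of $s^{j-w}$. It is the Zariski tangent space at $\fb$ to the scheme $\{\fb'\in\B(O_j)\mid x\in\fb'\}$. So the fibre has dimension at most $w$ at $(\fb,x)$.

Conversely, for $u\in E$ we have $\exp(-\ad u)x=x-[u,x]\in\fb$. Hence $x$ lies in $\fb'=\exp(\ad u)\fb$, and $\pi_{\fb'}(x)=\pi_\fb(x-[u,x])$ is congruent to $\eta$ modulo $s^{j-w}$. This element has the same invariants as $x$, so it lies in $H$. Distinct $u$ give distinct $\fb'$, and the fibre has dimension exactly $w$.

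Steps 2--4 show that $Y$ is nonempty exactly when $Z$ is, and that $\dim Y=\dim Z+2\nu(j-k)$. Now apply (\ref{e.Z}). \QED

\begin{lemm}\label{l.split}
Suppose that $e$ is divisible by the order of every element of $W$. Then there is an integer $w_0$ such that every $x\in\Lambda$ with generic class in $\Lambda/s\Lambda$ satisfies $\chi(x)=\chi(\eta)$ for some $\eta\in\ft_O$ with $w(\eta)=w_0$.
\end{lemm}

\pf The module $t^m\fL^*$ lies between $t^m\g[[t]]$ and $\g[[t]]$, so it has a basis $y_1(t),\ldots,y_n(t)\in\g[t]$. The morphism $X(t,\xi)=\sum\xi_ay_a(t)$ from $\C\times\C^n$ to $\g$ is dominant. The elements of $\Lambda$ are the $X(s^e,\xi(s))$ with $\xi(s)\in O^n$, and $\xi(0)$ gives the class modulo $s\Lambda$.

Let $K'$ be the extension of $K=\C(t,\xi)$ generated by the coordinates of a point of $\ft$ having the same invariants as $X$. It is Galois, with group contained in $W$. The inertia groups along $t=0$ are cyclic, so their order divides $e$. By Abhyankar's lemma, $K'(s)/K(s)$ is unramified along $s=0$. Let $V$ be the normalization in $K'(s)$ of the affine space with coordinates $(s,\xi)$. It is finite and \'etale over a Zariski open set $U$ that meets $\{s=0\}$. Since $\chi|_\ft$ is finite, there is a morphism $V\to\ft$ lifting $\chi\circ X$. If $(0,\xi(0))\in U$, then the arc $(s,\xi(s))$ lifts to $V$, and its image in $\ft$ is the required $\eta$.

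Finally, let $\Delta$ be the invariant polynomial on $\g$ that restricts to $\prod_{\alpha>0}\alpha^2$ on $\ft$. Write $\Delta(X(s^e,\xi))=s^b\Delta_0(s,\xi)$ with $\Delta_0(0,\cdot)\ne0$. Then $2w(\eta)=b$ whenever $\Delta_0(0,\xi(0))\ne0$. \QED

\noindent{\sc Proof of Proposition \ref{key}}\ Let $S_\tau\ne\emptyset$. We can write $\tau=\langle\eta,\cdot\rangle$ with $\eta\in\ft_O$. Adding a suitable element of $s^k\ft$, we arrange that $w(\eta)<\infty$. For large $j$ the fibre $Y$ of Lemma \ref{l.special} is nonempty. Since $\Lambda_j$ is irreducible, $\dim Y$ is at least the dimension of the generic fibre. Lemmas \ref{l.generic} and \ref{l.special} now give $e\delta(\fL)\le\md S_\tau$.

Let $e$ and $w_0$ be as in Lemma \ref{l.split}. Take $j>2w_0+k$ so large that Lemma \ref{l.generic} applies. A generic point of $\Lambda_j$ lies in a fibre of generic dimension, and its lifts to $\Lambda$ satisfy the conclusion of Lemma \ref{l.split}. So this fibre is of the kind considered in Lemma \ref{l.special}. Comparing the two formulas for its dimension gives equality. \QED

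\noindent{\sc Proof of Theorems \ref{main} and \ref{all}}\ Part (a) is Proposition \ref{key} together with (\ref{e.defect}). If $[,]^\la$ is isomorphic to $[,]$, then its singular set has codimension at least two, so $\Pi(\la,\cdot)$ has no zeros. Hence $\Pi$ is a constant times the product of the factors $(\la-\mu)^{\delta_\mu}$ over the exceptional values $\mu$. Part (c) now follows from (a). For the nonexceptional $\la$, the kernel of $\theta^\la_\xi$ at a regular point is spanned by the differentials of the polynomial Casimir functions \cite{kost}. So (b) follows from (\ref{e.core}). \QED

\noindent{\sc Proof of Corollary \ref{coro}}\ Put $\h=\check\g_\la$ and suppose first that $m=1$. For $e=1$ and $\tau=0$ we have $\fl=\h$ and $S_0=\B$. So it suffices to show that $\md S_0\le c(\h)$. For algebraic $\h$ this is due to Vinberg \cite{vin}, and the following argument, as in \cite{knop}, works for any $\h$.

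For a closed irreducible $D\subset\B$ let $d(D)$ be the maximum of $\dim\h/(\h\cap\fb)$ over $\fb\in D$. Suppose $D\ne\B$. Then for some simple root $\alpha$ the union $D'$ of those fibres of $\B\to G/P_\alpha$ that meet $D$ has dimension $\dim D+1$. Every $\fb'\in D'$ has codimension one in a parabolic subalgebra containing some $\fb\in D$, so $d(D')\le d(D)+1$. Iterating, we get $\dim D-d(D)\le\nu-d(\B)=c(\h)$. Applied to the closures of the components of the sets $S_{0,d}$, this gives $\md S_0\le c(\h)$.

For general $m$ let $P$ be the projector onto $\g_\la:=\ker(N-\la)^m$ along $\h$. The operator $N_\varepsilon=N-(1-\varepsilon)(N-\la)P$ is a polynomial in $N$, hence Nijenhuis. Its order at $\la$ is
$$
\h[[t]]\oplus(\varepsilon(N-\la)-t)\g_\la[[t]].
$$
For $\varepsilon\ne0$ this is obtained from $\fL_\la$ by rescaling $t$, so it has defect $\delta_\la$. The Pfaffians depend polynomially on $\varepsilon$, so the defect for $\varepsilon=0$ is at least $\delta_\la$. By the case $m=1$ applied to $N_0$, it is at most $c(\h)$.

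Finally let $m=1$ and let $\h$ be algebraic. Then $(\g,[,]^\la)\simeq\h\ltimes(\g/\h)$ by \cite[Section 3]{pan}. This algebra has index $r+2c(\h)$ by \cite[Theorem 2.1, Remark 2.3]{py}. So there are $c(\h)$ Jordan blocks with eigenvalue $\la$. Their total size is $2\delta_\la\le2c(\h)$, so each has size $2$. \QED

\section{First example: operators on matrix algebras}
\label{s.matrix}

We begin with a simple illustration of Theorem \ref{main} in a case not covered by Corollary \ref{coro}. Its conclusion can also be reached by argument translation, and we claim no novelty for it.

\begin{exa}
Let $\g=\gl_r$ and $Nx=Ax$, where $A$ has one Jordan block for each eigenvalue. If the block of $\la$ has size $m$, then the Smith form of $A-\la-t$ is $\diag(1,\ldots,1,t^m)$. So for $e=1$ we have $\fl=\{x\in\g_R\mid\phi x=0\}$ for some row $\phi\in R^r$. The orbits of the stabilizer of $\phi$ on $\B(R)$ correspond to the orbits of the triangular group on $\phi\,GL_r(R)$. These are finite in number, because the diagonal group already has finitely many orbits on $R^r$. Thus the pencil is Kronecker. For $m\ge2$ the subalgebra $\check\g_\la$ is the annihilator of $m$ independent rows and is not spherical.
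\end{exa}

Now let $\g=\gl_3=\mathfrak u\oplus\mathfrak m\oplus\mathfrak v$. Here $\mathfrak u$ is spanned by $E_{13},E_{23}$, $\mathfrak v$ is spanned by $E_{31},E_{32}$, and $\mathfrak m=\gl_2\oplus\gl_1$. Define $N$ by
$$
N|_{\mathfrak u}=\mathrm{Id},\qquad N|_{\mathfrak m}=0,\qquad NE_{31}=E_{11},\qquad NE_{32}=E_{22}.
$$

\begin{propo}
The operator $N$ is Nijenhuis, and $\im(N-\la)$ is a spherical algebraic subalgebra for both eigenvalues $\la=0,1$. In particular, the coisotropy condition of \cite[Theorem 2.5]{pan} holds. However, the pencil is not Kronecker.
\end{propo}

\pf If $x,y$ both lie in $\mathfrak u+\mathfrak m$, or both lie in $\mathfrak v$, then $[x,y]_N=0=[Nx,Ny]$. Let $x=E_{3i}$. For $y\in\mathfrak m$ we have $[x,y]_N\in\mathfrak m$ and $[Nx,Ny]=0$. For $y\in\mathfrak u$ we have $[x,y]_N=[E_{ii},y]+[x,y]$, with the first term in $\mathfrak u$ and the second in $\mathfrak m$. So $N[x,y]_N=[E_{ii},y]=[Nx,Ny]$. Thus $N$ is Nijenhuis.

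The subalgebra $\im(N-1)=\mathfrak m+\mathfrak v$ is parabolic. Let $\fb'\subset\gl_2$ be the stabilizer of the line through $(1,1)$. Then $\im N=\C E_{11}+\C E_{22}+\mathfrak u$ and the Borel subalgebra $\fb'+\gl_1+\mathfrak v$ together span $\g$. So both images are spherical. The coisotropy condition follows from the Ra\"{\i}s formula and the index formula of \cite{py} quoted above.

On the other hand, $\mathfrak u+\mathfrak m$ is an abelian subalgebra of codimension two for $[,]_N$. Hence every $\theta^0_\xi$ has rank at most $4$, while $2\nu=6$. \QED

\section{Second example: a nilpotent operator of rank one}
\label{s.rank}

Let $\g$ be simple of rank at least two, so that $\nu\ge3$. Let $a\in\fn_0$ be a sum of simple root vectors, let $z$ be a highest root vector, and put $Nx=(a,x)z$. Since $(a,z)=0$ and $[a,z]=0$, we have $N^2=0$ and $N[x,y]_N=0=[Nx,Ny]$. So $N$ is Nijenhuis, with $\Sp N=\{0\}$ and $m=2$.

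\begin{propo}
The pencil of $N$ is Kronecker, although $\im N$ is not spherical and does not satisfy the coisotropy condition of \cite[Theorem 2.5]{pan}. If $\tau=0$ or $e=1$, then $S_\tau$ is either empty or contains infinitely many $L$-orbits.
\end{propo}

\pf Choose $\xi$ with $(\xi,z)\ne0$. An element $x$ lies in the kernel of $\theta^0_\xi$ if and only if
$$
(a,x)[\xi,z]-([\xi,z],x)a-(\xi,z)[a,x]=0.
$$
Take $\rho\in\ft$ with $[\rho,a]=a$. Then $[\rho,z]=\kappa z$ with $\kappa>0$. Pairing the equation with $\rho$ gives $(\kappa+1)(\xi,z)(a,x)=0$. So $(a,x)=0$, and hence $[a,x]\in\C a$. The kernel therefore lies in $\C\rho+\ker\ad a$, which has dimension $r+1$. By parity the corank of $\theta^0_\xi$ is $r$. So $\delta_0=0$ and the pencil is Kronecker. The subalgebra $\im N=\C z$ is not spherical, and its coisotropy orbits have codimension at least $n-2>r$.

The set $S_0=\B(R)$ maps equivariantly onto $\B(O_e)$, which has dimension $e\nu$. The algebra $\fl$ acts there through $z\otimes O_e$, which has dimension $e$. So $S_0$ has infinitely many orbits.

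Now let $e=1$. Then $R=\C[s]/(s^2)$ and $\fl^\perp=\{(\xi,z)a+s\xi\mid\xi\in\g\}$. Suppose that such an element with $(\xi,z)\ne0$ lies in some $\fb\in\B(R)$. The only Borel subalgebra containing $a$ is $\fb_0$, so $\fb=(1+s\ad u)(\fb_0\otimes R)$ for some $u\in\g$. It follows that $\xi\in\fb_0+[\g,a]$. But this space is orthogonal to $z$, a contradiction.

Hence the variety $Z$ of (\ref{e.Z}) consists of pairs $(\fb,s\xi)$ with $(\xi,z)=0$. The pairs $(\fb',\xi)$ with $\xi\in\fb'\in\B$ and prescribed $\pi_{\fb'}(\xi)$ form an irreducible variety of dimension $2\nu$. If $Z$ is nonempty, it is an affine bundle of rank $\nu$ over the subset of this variety given by the one equation $(\xi,z)=0$. So $\dim Z\ge3\nu-1$, and (\ref{e.Z}) gives $\md S_\tau\ge\nu-1>0$. \QED

Thus, for this operator, the finite set of orbits provided by Theorem \ref{main} appears only with $e>1$ and $\tau\ne0$.

\begin{thebibliography}{GKM09}

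\bibitem[Bol91]{bols}
A.~V. Bolsinov, \emph{Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991), 68--92.

\bibitem[BZ16]{bz}
A.~V. Bolsinov and P.~Zhang, \emph{Jordan--Kronecker invariants of finite-dimensional Lie algebras}, Transform. Groups \textbf{21} (2016), 51--86.

\bibitem[DL99]{dl}
J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[Gin01]{gin}
V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

\bibitem[GKM09]{gkm}
M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Codimensions of root valuation strata}, Pure Appl. Math. Q. \textbf{5} (2009), 1253--1310.

\bibitem[Kno95]{knop}
F.~Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. \textbf{70} (1995), 285--309.

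\bibitem[Kon20]{kon}
A.~Yu. Konyaev, \emph{Completeness of commutative Sokolov--Odesskii subalgebras and Nijenhuis operators on $\mathrm{gl}(n)$}, Sb. Math. \textbf{211} (2020), 583--593.

\bibitem[Kos63]{kost}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[KSM90]{mks}
Y.~Kosmann-Schwarzbach and F.~Magri, \emph{Poisson--Nijenhuis structures}, Ann. Inst. Henri Poincar\'e \textbf{53} (1990), 35--81.

\bibitem[LP19]{lp}
K.~Lompert and A.~Panasyuk, \emph{Invariant Nijenhuis tensors and integrable geodesic flows}, SIGMA \textbf{15} (2019), 056.

\bibitem[Mum77]{mum}
D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem[NR67]{nr}
A.~Nijenhuis and R.~W. Richardson, \emph{Deformations of Lie algebra structures}, J. Math. Mech. \textbf{17} (1967), 89--105.

\bibitem[Pan06]{pan}
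A.~Panasyuk, \emph{Algebraic Nijenhuis operators and Kronecker Poisson pencils}, Differential Geom. Appl. \textbf{24} (2006), 482--491; arXiv:math/0504337.

\bibitem[Pan08]{pan08}
A.~Panasyuk, \emph{Reduction by stages and the Ra\"{\i}s-type formula for the index of a Lie algebra with an ideal}, Ann. Global Anal. Geom. \textbf{33} (2008), 1--10.

\bibitem[PY21]{py}
D.~I. Panyushev and O.~S. Yakimova, \emph{Compatible Poisson brackets associated with 2-splittings and Poisson commutative subalgebras of $\mathcal S(\g)$}, J. London Math. Soc. \textbf{103} (2021), 1577--1595; arXiv:2009.05271.

\bibitem[PY26]{py26}
D.~I. Panyushev and O.~S. Yakimova, \emph{Near-derivations and their applications to Lie algebras}, arXiv:2603.29447.

\bibitem[Ra\"{\i}78]{rais}
M.~Ra\"{\i}s, \emph{L'indice des produits semi-directs $E\times_\rho\g$}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 195--197.

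\bibitem[Vin86]{vin}
E.~B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\bibitem[Yak14]{yak}
O.~Yakimova, \emph{One-parameter contractions of Lie--Poisson brackets}, J. Eur. Math. Soc. \textbf{16} (2014), 387--407.

\end{thebibliography}
\end{document}
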